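\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sC}{\mathsf{C}}
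\newcommand{\hh}{\mathsf{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\on}{\operatorname}
\newcommand{\HCR}{H_{\mathrm{CR}}}
\newcommand{\ev}{\on{ev}}
\newcommand{\tev}{\widetilde{\on{ev}}}
\newcommand{\age}{\on{age}}
\newcommand{\rk}{\on{rk}}
\newcommand{\Pic}{\on{Pic}}
\newcommand{\NE}{\overline{\on{NE}}}
\newcommand{\Rec}{\on{Rec}}
\newcommand{\un}{\mathrm{un}}

\begin{document}

\title[Non-split toric stack bundles over orbifolds]{The Quantum Cohomology of Non-split\\ Toric Stack Bundles over Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a mirror theorem for toric stack bundles built from arbitrary vector bundles on a projective orbifold, with no splitting or positivity assumption. It states that the hypergeometric modification of a series lies on the Lagrangian cone of the bundle if and only if the series lies on a twisted Lagrangian cone of the base. As a consequence we describe the entire Lagrangian cone of every \'etale locally trivial fibration in projective toric stacks over a smooth projective variety.
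\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A mirror theorem for a fibration $\cP\to B$ is a rule that turns the genus $0$ Gromov-Witten theory of $B$ into points on Givental's Lagrangian cone $\cL_\cP$. Brown \cite{Brown} found such a rule for toric bundles built from sums of line bundles. Jiang, Tseng and You \cite{JTY} extended it to fibers that are semi-projective toric Deligne-Mumford stacks, thereby including the mirror theorem of \cite{CCIT}, \cite{CCK}. For vector bundles that do not split, projective bundles were treated by Iritani and Koto \cite{IK}, bundles of toric manifolds by Koto \cite{Koto}, and flag bundles by Ciocan-Fontanine and Koto \cite{CFK}. In all of these works the base is a variety. In the non-split ones the fiber is a variety as well, and the proofs embed the vector bundles in trivial bundles. On an orbifold no such embedding exists once an isotropy group acts non-trivially on a fiber.

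Our main result, Theorem \ref{main}, is a mirror theorem for toric stack bundles built from arbitrary vector bundles over an arbitrary projective orbifold. Neither the total space nor the fiber has to be semi-projective. The theorem contains those of \cite{Brown}, \cite{JTY}, \cite{IK}, \cite{Koto}, and it includes a converse. Our second result, Theorem \ref{whole}, shows that for proper fibers the construction yields every point of $\cL_\cP$, and not only a slice. Over a variety it applies to every \'etale locally trivial fibration with projective toric stack fibers. The structure group may be non-reductive or disconnected, and there may be a Brauer obstruction, as for Severi-Brauer fibrations. Orbifold bases are needed in the proof even in this case.

The formula in Theorem \ref{main} is an orbifold form of the discrete Fourier transform of \cite{IK}, \cite{Koto}. For the general conjecture behind that transform see \cite{Iritani}, and for related results on quotients of projective varieties see \cite{Woodward}, \cite{Gonzalez}. A description of the entire cone of a flag bundle is announced in \cite{CFK}.

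As in \cite{Brown}, \cite{CCIT}, \cite{JTY}, \cite{Koto}, we characterize $\cL_\cP$ by three conditions \textbf{(C1)}--\textbf{(C3)} and check them. The new work lies in \textbf{(C3)}. The fixed loci are now towers of weighted projective bundles over an orbifold, and we need a mirror theorem for each step $Z$ of the tower. We realize $Z$ as the divisor at infinity of a projective completion, which gives a point on the cone of $Z$ twisted by its normal line bundle. We then tensor that line bundle with its inverse (Proposition \ref{twist}). This removes the twisting and cancels the poles in the equivariant parameter, which can then be set to zero. The idea of extracting the theory of a divisorial fixed component goes back to Fan and Lee \cite{FL}, \cite{Fan} and to Iritani \cite[Section 4]{Iritani}, who uses stationary phase expansions for this purpose.

We mention two limitations. For non-split bundles the series to be modified is computed from the theory of $B$ by quantum Riemann-Roch and is not given in closed form, just as in \cite{IK}, \cite{Koto}. Also, if an isotropy element of $B$ acts non-trivially on the Picard group of the fiber, then Theorem \ref{whole} does not reach the twisted sectors over that element. This never happens when $B$ is a variety, or for the bundles of Theorem \ref{main}.

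Section \ref{sec:prep} fixes conventions and recalls the results that we use. Section \ref{sec:bundles} constructs the bundles and states the theorems. The characterization of the cone is established in Section \ref{sec:loc}. Theorem \ref{main} is proven in Section \ref{sec:proof}, and Theorem \ref{whole} in Section \ref{sec:whole}. The ground field is $\CC$.

\section{Preparatory materials}\label{sec:prep}

\subsection{Gromov-Witten theory}\label{sec:GW}
An \emph{orbifold} $Y$ is a smooth connected separated Deligne-Mumford stack with quasi-projective coarse space. It is \emph{projective} if the coarse space is. We write $\HCR(Y)=H^*(IY;\CC)$ for the cohomology of the inertia stack, with the ordinary cup product. Odd classes are included by tensoring with an exterior algebra and taking the even part; we suppress this from the notation.

For a vector bundle $E$ on $Y$ and $a\in\QQ$, let $E_a\subset E|_{IY}$ be the subbundle on which the canonical automorphism acts by $e^{2\pi\sqrt{-1}a}$. Put $\age(E)=\sum_{0\le a<1}a\rk E_a$. We write $e_x(E)=\prod(x+\rho)$, the product over the Chern roots $\rho$ of $E$, which are equivariant if a torus acts. A line bundle and its first Chern class are denoted by the same symbol.

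We record Novikov variables and all other formal variables in one exponent. Let $N_1(Y)$ be the $\QQ$-vector space of numerical classes of complete curves, and let $\sE\supset N_1(Y)$ be a finite-dimensional $\QQ$-vector space. A \emph{series} is a sum $f=\sum_m Q^mf_m$ whose exponents lie in a lattice of $\sE$ and in a closed strictly convex cone $\sC\subset \sE_\RR$ containing all effective classes. We choose a rational linear function $\omega$ that is positive on $\sC\setminus0$, and call $\omega(m)$ the \emph{order} of $m$. Series with exponents in $\NE(Y)\times\ZZ_{\ge0}^s$ are called \emph{$\Lambda_Y[[x]]$-valued}, where $x=(x_1,\dots,x_s)$.

Let $\overline{\mathcal M}_{0,l+1}(Y,\beta)$ be the stack of twisted stable maps \cite{AGV}, with markings $x_0,\dots,x_l$ and without sections of the marked gerbes. The evaluation maps take values in the rigidified inertia stack, whose cohomology is also $\HCR(Y)$. The classes $\psi_i$ are those of the coarse curve. As in \cite{CCK} we put $\tev_*=\on{inv}_*\circ\, r(\ev_0)_*$, where $r$ is the order of the gerbe $x_0$ and $\on{inv}$ is the inversion. For $Y$ projective, the Lagrangian cone $\cL_Y$ consists of the series
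\begin{equation}\label{cone}
f=z+\bt(z)+\sum_{l,\beta}\frac{Q^\beta}{l!}\,\tev_*\left(\frac{\prod_{i=1}^l\ev_i^*\bt(-\psi_i)}{z-\psi_0}\cap[\overline{\mathcal M}_{0,l+1}(Y,\beta)]^{\mathrm{vir}}\right).
\end{equation}
Here the \emph{input} $\bt$ is any series with no constant term and no negative powers of $z$. The sign of $z$ is chosen so that the $J$-function $J_Y(\tau,z)=z+\tau+\cdots$ is itself a point of the cone.

Given vector bundles $W_1,\dots,W_n$ on $Y$ and parameters $\lambda_1,\dots,\lambda_n$, the \emph{twisted cone} $\cL(Y;W_1,\dots,W_n)$ is defined in the same way. We insert $\prod_ie_{\lambda_i}(H^\bullet(C,W_i))^{-1}$ inside $\tev_*$, where $C$ is the domain curve, and multiply the push-forward by $\prod_ie_{\lambda_i}((W_i)_0)$. Coefficients are Laurent series in $z$ over a field containing the $\lambda_i$. A series is \emph{polynomial} if its coefficients lie in $\HCR(Y)[\lambda_1,\dots,\lambda_n,z^{\pm1}]$. It is \emph{rational} if we also allow denominators $\lambda_i+az$ with $a\in\QQ$, expanded in powers of $z/\lambda_i$.

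For each line bundle $M$ in use we fix a linear extension $m\mapsto M\cdot m$ of its degree to $\sE$, additively in $M$. For a vector bundle we put $W\cdot m=\det W\cdot m$. The following condition is close to the admissibility of \cite{Wang}.

\begin{defn}
A series $f$ is \emph{compatible} with $M$ if each $f_m$ is supported on the components of $IY$ where $\age(M)\equiv-M\cdot m \pmod\ZZ$.
\end{defn}

\begin{lemma}\label{basic}
Let $f$ be a point of one of the above cones, with input $\bt$.
\begin{enumerate}
\item If $\bt$ is compatible with $M$, so is $f$.
\item Let $\bt$ have coefficients in $\HCR(Y)[\lambda_1^{\pm1},\dots,\lambda_n^{\pm1},z]$. If $W_i^\vee$ is nef and $\bt$ has no negative powers of $\lambda_i$, then neither has $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
The degree of a line bundle on a twisted curve is congruent to the sum of its ages at the markings. This gives (1). If $W_i^\vee$ is nef, a section of $W_i|_C$ that vanishes somewhere is zero. So $e_{\lambda_i}((W_i)_0)/e_{\lambda_i}(H^\bullet(C,W_i))$ is the Euler class of the vector bundle $H^1(C,W_i(-x_0))$. This gives (2).
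\end{proof}

Formula \eqref{cone} also defines $R$-valued points, for any complete Noetherian local algebra $R$ over the Novikov ring. Let $\cH_+$ and $\cH_-$ be the completed spaces of non-negative and of negative powers of $z$. We use the following standard facts, which hold for twisted cones too; see \cite{Givental}, \cite[Appendix B]{CCIT09}. The tangent space at a point $f$ is $T=S(\tau,z)\cH_+$ for some $\tau$, and $f\in zT$. Here $S=1+O(z^{-1})$ is the fundamental solution of the quantum differential equation, and $S(\tau,-z)^*S(\tau,z)=1$ for the (twisted) orbifold Poincar\'e pairing. In particular $T\cap\cH_-=0$. Suppose that $\partial$ is a continuous derivation of $R$ with $\partial Q^\beta=(p\cdot\beta)Q^\beta$ for some $p\in H^2(Y)$. Then $z\partial+p$ preserves $T$, by the quantum differential equation and the divisor equation.

The next lemma is due to Coates and Givental \cite{CG}; see also \cite[Lemma 2.7]{IK}.

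\begin{lemma}\label{flow}
Let $\Phi$ be a convergent sum of products of such operators $z\partial+p$, with coefficients in $R[z]$. If $f$ is an $R$-valued point of $\cL_Y$, then $\exp(\varepsilon\Phi/z)f$ is an $R[[\varepsilon]]$-valued point.
\end{lemma}
\begin{proof}
Let $g$ be the point of the cone with the same input as $f_\varepsilon=\exp(\varepsilon\Phi/z)f$, and let $T$ be its tangent space. Suppose $f_\varepsilon-g=O(\varepsilon^l)$ with $l\geq 1$. Modulo $\varepsilon^l$, the vector $\partial_\varepsilon(f_\varepsilon-g)\equiv\Phi g/z-\partial_\varepsilon g$ lies in $T\cap\cH_-=0$. Hence $f_\varepsilon-g=O(\varepsilon^{l+1})$.
\end{proof}

\subsection{Quantum Riemann-Roch}\label{sec:QRR}
With $B_l$ the Bernoulli polynomials, put
\[
\gamma_\lambda(h)=\exp\Big(\sum_{l\ge2}\frac{(-1)^lB_l(h)}{l(l-1)}\Big(\frac z\lambda\Big)^{l-1}\Big),\qquad
\Delta_W(\lambda)=\prod_{0\le a<1}\ \prod_{\rho}\gamma_\lambda\Big(1-a+\frac\rho z\Big),
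\]
where $\rho$ runs over the Chern roots of $W_a$. Stirling's expansion $\Gamma(\lambda/z+h)\sim\sqrt{2\pi}\,e^{-\lambda/z}(\lambda/z)^{\lambda/z+h-1/2}\gamma_\lambda(h)$ gives the formal identities
\begin{align}
\gamma_\lambda(h+1)&=(1+hz/\lambda)\,\gamma_\lambda(h),\label{g1}\\
\gamma_\lambda(h+y/z)&=e^{-y/z}(1+y/\lambda)^{(\lambda+y)/z+h-1/2}\,\gamma_{\lambda+y}(h).\label{g2}
\end{align}
For a rational series $F$ with constant term $z$, define
\begin{equation}\label{un}
F^\un=\sum_mQ^m\Big(\prod_{i=1}^n\lambda_i^{\age(W_i)+W_i\cdot m}\,\Delta_{W_i}(\lambda_i)^{-1}\Big)F_m .
\end{equation}
Discard all terms above some fixed order. For sufficiently divisible integers $r,b>0$, the series $F^\un$ is then defined over the complete local ring $R$ spanned over $\CC[[\lambda_1^{-1/r},\dots,\lambda_n^{-1/r}]]$ by the finitely many monomials $(\lambda_1\cdots\lambda_n)^{b\omega(m)}Q^m$. It is congruent to $z$ modulo the maximal ideal.

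\begin{theorem}[Tseng \cite{Tseng}; see also \cite{CCIT09}, \cite{Tonita}]\label{QRR}
The series $F$ lies on the twisted cone $\cL(Y;W_1,\dots,W_n)$ if and only if every such truncation of $F^\un$ is an $R$-valued point of $\cL_Y$.
\end{theorem}

In the cited form, the theorem says that $\prod_i\Delta_{W_i}(\lambda_i)$ carries $\cL_Y$ onto the cone twisted by the normalized classes $\lambda_i^{\rk}e_{\lambda_i}^{-1}$. The powers of $\lambda_i$ in \eqref{un} undo this normalization, since $H^\bullet(C,W)$ has rank $\rk W+W\cdot\beta-\sum_j\age_{x_j}(W)$.

\subsection{Hypergeometric factors}
For a vector bundle $E$, possibly equivariant, and $k\in\QQ$, define a class on the inertia stack by
\[
\hh(E,k)=\frac{\prod_{a\le0}e_{az}(E_{-a})}{\prod_{a\le k}e_{az}(E_{-a})}.
\]
Here $a$ runs over $\QQ$, and all but finitely many factors cancel or equal $1$. If $k<0$, then $\hh(E,k)$ is divisible by the Euler class of $E_0$. Therefore
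\begin{equation}\label{vanish}
\hh(E,k)=0\quad\text{if $k<0$ and $E$ has a nowhere vanishing invariant section.}
\end{equation}
Let $\CC_\lambda$ be the trivial line bundle of weight $\lambda$, and let $U$ be a line bundle. Where $\age(U)\equiv-k$ we have $(E\otimes U)_{-a}=E_{k-a}\otimes U$, and so
\begin{equation}\label{cocycle}
\hh(E\otimes\CC_\lambda,k')\big|_{\lambda=U+kz}\ \hh(E\otimes U,k)=\hh(E\otimes U,k+k').
\end{equation}
The substitution is defined if $k'\le0$ or if $U$ has non-zero weight.

\section{Toric stack bundles}\label{sec:bundles}

\subsection{Construction}\label{sec:construction}
Let $K$ be a torus of rank $\kappa$ with cocharacter lattice $\LL$. Let $D_1,\dots,D_n$ and $\theta$ be characters of $K$. We assume that every set of $D_i$ whose cone contains $\theta$ spans $\LL_\QQ^\vee$. A \emph{minimal anti-cone} is a subset $\delta\subset\{1,\dots,n\}$ such that $\{D_i\}_{i\in\delta}$ is a basis whose cone contains $\theta$. Fix a non-empty set $\mathcal A$ of minimal anti-cones.

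Let $B$ be a projective orbifold. Let $W_1,\dots,W_n$ be non-zero vector bundles and $L_1,\dots,L_n$ line bundles on $B$.

\begin{defn}
The \emph{toric stack bundle} $\pi:\cP\to B$ is the quotient
\[
\cP=\Big[\Big\{(v_i)\in\bigoplus_iW_i\otimes L_i:\ \text{for some }\delta\in\mathcal A,\ v_i\ne0\text{ for all }i\in\delta\Big\}\Big/K\Big],
\]
where $K$ acts on the $i$-th summand through $D_i$.
\end{defn}

If $\mathcal A$ contains all minimal anti-cones, this is the fiberwise GIT quotient. Otherwise it is an open substack of that quotient. Only the products $W_i\otimes L_i$ matter for $\cP$, and the choice of factorization is ours.

A character $\chi$ of $K$ gives a line bundle $\cO(\chi)$ on $\cP$. The torus $\TT=(\CC^\times)^n$ scales the summands. Put
\[
U_i=L_i\otimes\cO(D_i),\qquad V_i=W_i\otimes U_i,
\]
and linearize $U_i$ so that the tautological section $v_i$ of $V_i$ is $\TT$-invariant.

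The $\TT$-fixed loci are $\cP_\delta=\{v_j=0\text{ for }j\notin\delta\}$, for $\delta\in\mathcal A$. The normal bundle of $\cP_\delta$ is $\bigoplus_{j\notin\delta}V_j$. On $\cP_\delta$ the line bundle $U_i$ has weight zero for $i\in\delta$, and the weights $u_j(\delta)$ of $U_j$, $j\notin\delta$, are linearly independent. For $j\notin\delta$, we call $(\delta,j)$ \emph{compact} if $\delta'=(\delta\cup\{j\})\setminus\{j'\}$ lies in $\mathcal A$ for some $j'\in\delta$, which is then unique. This holds exactly when the one-dimensional orbits leaving $\cP_\delta$ along $V_j$ have complete closures, and those closures end on $\cP_{\delta'}$.

The cone $\cL_\cP$ is defined by \eqref{cone}, evaluated by virtual localization \cite{GP}. A series $f$ on $\cP$ is given by its restrictions $f_\delta$ to the $I\cP_\delta$. Their coefficients are rational functions of $z$ over the fraction field of $H^*_\TT(\mathrm{pt})$. We allow the input $\bt_\delta$ to have poles at $z=-u_j(\delta)/c$ for $c\in\QQ_{>0}$ and $(\delta,j)$ \emph{non-compact}, and at no other finite point. The weight of $\psi_i$ at a marking on $\cP_\delta$ is zero or a multiple of a compact weight, so \eqref{cone} makes sense. If the fiber is proper, inputs are polynomial in $z$ as usual.

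\subsection{Main results}
If $\sE$ is a space of exponents for $B$, we use $\sE\oplus\LL_\QQ$ for $\cP$, and write monomials as $Q^mq^\ell$. A curve class $\beta$ has exponent $(\pi_*\beta,\ell)$, where $\chi(\ell)=\cO(\chi)\cdot\beta$. For $\ell\in\LL_\QQ$ let $\one_\ell$ be the identity class of the part of $I\cP$ where $\age(\cO(\chi))\equiv-\chi(\ell)$ for all $\chi$. It vanishes for $\ell$ outside a lattice.

\begin{defn}\label{defI}
Let $F=\sum_mQ^mF_m(\lambda_1,\dots,\lambda_n,z)$ be a polynomial series on $B$. Its \emph{hypergeometric modification} is
\[
I_\cP(F)=\sum_m\sum_{\ell\in\LL_\QQ}Q^mq^\ell\,\one_\ell\,F_m(U_1+k_1z,\dots,U_n+k_nz,z)\prod_{i=1}^n\hh(V_i,k_i),
\]
where $k_i=D_i(\ell)+L_i\cdot m$, and $F_m$ is pulled back along $I\cP\to IB$.
\end{defn}

\begin{theorem}\label{main}
Let $\cP$ be a toric stack bundle over a projective orbifold $B$. Let $F$ be a polynomial series with constant term $z$ that is compatible with $L_1,\dots,L_n$. Then $I_\cP(F)$ lies on the $\TT$-equivariant Lagrangian cone $\cL_\cP$ if and only if $F$ lies on $\cL(B;W_1,\dots,W_n)$.
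\end{theorem}

The theorem produces points for every $\cP$. Indeed, any vector bundle can be written as $W\otimes L$ with $W^\vee$ nef and $L$ pulled back from the coarse space. By Lemma \ref{basic}, every input in $\HCR(B)[\lambda,z][[x]]$ without constant term then gives a suitable $F$.

\begin{example}
Let all $W_i=\cO$, so that the twisted cone is $\cL_B$. Take a basis $\{\phi_\alpha\}$ of $\HCR(B)$, each element supported on one component of $IB$, and put $\tau=\sum\tau_\alpha\phi_\alpha$. Then $J_B(\tau,z)=\sum Q^d\tau^{\mathbf n}J_{d,\mathbf n}$ is compatible with $L_i$ if $\tau_\alpha$ is given degree $-\age_\alpha(L_i)$. So $\cL_\cP$ contains
\[
\sum_{d,\mathbf n,\ell}Q^d\tau^{\mathbf n}q^\ell\,\one_\ell\, J_{d,\mathbf n}\prod_i\frac{\prod_{a\equiv k_i,\,a\le0}(U_i+az)}{\prod_{a\equiv k_i,\,a\le k_i}(U_i+az)},
\]
where $k_i=D_i(\ell)+L_i\cdot d-\sum_\alpha n_\alpha\age_\alpha(L_i)$.

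Suppose $B$ is a variety and $(K,D_i)$ comes from an $S$-extended stacky fan \cite{Jiang}. Then this is the $S$-extended $I$-function of \cite{JTY} at $t=0$, with the $L_i$ dualized and the sum taken over all $\ell$ as in \cite{Brown}. The divisor equation restores $t$. If the group $G^S$ of \cite{JTY} is disconnected, one enlarges $S$ and afterwards sets the new variables to zero. The theorem of \cite{Koto} is the case of Theorem \ref{main} in which $B$ and the fiber are varieties, the $L_i$ are trivial and the $W_i^\vee$ are globally generated.
\end{example}

\begin{remark}\label{limit}
Poles in the input must be allowed already for the total space of an ample line bundle. They are absent if $\cP$ is the full GIT quotient and $L_i\cdot m\le0$ on the support of $F$. Indeed, for non-compact $(\delta,j)$ the character $D_j$ is then a non-positive combination of the $D_i$, $i\in\delta$, so \eqref{vanish} forces $k_j\le0$ on $\cP_\delta$. If the fiber is proper, the expansion of $I_\cP(F)$ at $z=\infty$ has non-localized coefficients. For $F$ on the twisted cone, its non-equivariant limit therefore lies on the non-equivariant cone of $\cP$.
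\end{remark}

We turn to fibrations with no given presentation. A \emph{toric fibration} is a morphism $\cP\to B$ of projective orbifolds that is \'etale locally trivial, with fiber a projective toric Deligne-Mumford stack $X$ in the sense of \cite{BCS}. Here $\cL_\cP$ means the non-equivariant cone.

\begin{defn}
A \emph{model} of a toric fibration $\cP\to B$ consists of:
\begin{enumerate}
\item a gerbe $B'\to B$ banded by a finite abelian group;
\item a toric stack bundle $\cP'\to B'$ with proper fiber, all $L_i$ trivial and all $W_i^\vee$ nef;
\item a smooth projective family over $\mathbb A^1$ with general fiber $\cP$ and special fiber $\cP_0$;
\item a morphism $\cP'\to\cP_0$ that exhibits $\cP'$ as the gerbe of $e$-th roots of line bundles $N_1,\dots,N_\kappa$ of age zero. The universal roots are $\cO(\chi_1),\dots,\cO(\chi_\kappa)$, for a basis $\chi_a$ of $\LL^\vee$.
\end{enumerate}
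\end{defn}

Each non-zero space $\one_\ell\HCR(\cP')$ is identified by pull-back with $\HCR(\cP_0)=\HCR(\cP)$. Let $\bar I(F)$ be the $\HCR(\cP)$-valued series obtained in this way from the non-equivariant limit of $I_{\cP'}(F)$. We let $F$ depend on $q$ and $x$. Precisely, its exponents lie in
\begin{equation}\label{bigcone}
\sC=\NE(B')\times\sum_{\delta}\{\ell\in\LL_\RR:D_i(\ell)\ge0\text{ for }i\in\delta\}\times\RR^s_{\ge0},
\end{equation}
and its variable $q$ is identified with the one in Definition \ref{defI}.

\begin{theorem}\label{whole}
Let $\cP\to B$ be a toric fibration with fiber $X$.
\begin{enumerate}
\item Suppose the monodromy on $\Pic X$ is trivial. Then $\cP$ has a model. For any model and any polynomial point $F$ of $\cL(B';W_1,\dots,W_n)$, the series $\bar I(F)$ lies on $\cL_\cP$. Every $\Lambda_\cP[[x]]$-valued point of $\cL_\cP$ is of this form.
\item In general, let $\varpi:\widetilde\cP\to\cP$ be induced by the finite Galois cover of $B$ that kills the monodromy. Let $f$ be a $\Lambda_\cP[[x]]$-valued series supported on the sectors whose isotropy element acts trivially on $\Pic X$. If $B$ is a variety, these are all the sectors. Then $f\in\cL_\cP$ if and only if $\varpi^*f$ is obtained from a $\Lambda_{\widetilde\cP}[[x]]$-valued series $\bar I(F)$ as in (1) by the substitution $Q^\beta\mapsto Q^{\varpi_*\beta}$.
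\end{enumerate}
\end{theorem}

\begin{cor}\label{determine}
All genus $0$ equivariant descendant invariants of a toric stack bundle are determined by the genus $0$ descendant invariants of $B$, the data $(D_i,\mathcal A)$, and the ranks and Chern classes of the bundles $(W_i\otimes L_i)_a$ in the ring $\HCR(B)$.
\end{cor}

\section{Localization methods}\label{sec:loc}

\subsection{Edge contributions}
An \emph{edge} of a $\TT$-fixed stable map is a component that is not mapped into a fixed locus. It covers the closure of a one-dimensional orbit. Its special points are among the two points over the ends of that closure.

Fix a compact pair $(\delta,j)$ with other end $\delta'$, and fix $c\in\QQ_{>0}$. Define $\xi\in\LL_\QQ$ by $D_j(\xi)=c$ and $D_i(\xi)=0$ for $i\in\delta\cap\delta'$. Put $c_i=D_i(\xi)$. Since $\theta(\xi)>0$, we have $c_{j'}>0$. Let $\cN=(V_j)_{-c}$ on $I\cP_\delta$, and let $\on{pr}:\PP(\cN)\to I\cP_\delta$ be its bundle of lines, with tautological subbundle $\mathcal S$. Put
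\[
\zeta=-\frac{c_1^\TT(\mathcal S)}{c},\qquad \Rec(z)=e_{cz}(\cN)\prod_{i=1}^n\hh(V_i,c_i).
\]
The class $\zeta$ has weight $-u_j(\delta)/c$. The function $\Rec$ is regular there, because its first factor cancels against $\hh(V_j,c)$.

Let $\cE$ be the fixed locus of two-pointed maps that consist of one edge $C$, with $x_0\mapsto\cP_\delta$, $x_\infty\mapsto\cP_{\delta'}$ and $\deg U_j=c$.

\begin{lemma}\label{edge}
The stack $\cE$ is smooth, its virtual class is its fundamental class, and its maps have exponent $(0,\xi)$. There is an identification $H^*(\cE)=H^*(\PP(\cN))$ with the following properties.
\begin{enumerate}
\item The map $\tev_*$ to $I\cP_\delta$ equals $\frac1c\on{pr}_*$, and $\psi_0=-\psi_\infty=\zeta$.
\item The ring map $\varphi=\ev_\infty^*$ is $\HCR(B)$-linear, $\varphi(U_i)=U_i+c_i\zeta$, and $\varphi(\one_\ell)=\one_{\ell+\xi}$.
\item $\prod_{i\notin\delta}e_\TT((V_i)_0)\big/e_\TT(N^{\mathrm{vir}}_\cE)=\Rec(\zeta)$.
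\end{enumerate}
\end{lemma}
\begin{proof}
For $i\in\delta\cup\{j\}$, the line in $W_i$ spanned by $v_i$ is constant along an orbit, so it has degree zero on $C$. Thus $\deg U_i$ is the degree of the zero divisor of $v_i$. This gives the exponent.

The curve $C\setminus x_\infty=[\mathbb A^1/\mu_r]$ maps to the total space of $V_j$ over $\cP_\delta$, above a single point $o$. As $\mathbb A^1$ is simply connected, this map is given by an element $g\in\on{Aut}(o)$ of order $r$ and an equivariant map $\mathbb A^1\to V_j|_o$. The latter lies in a line and vanishes only at the origin. So it is $s\mapsto s^{rc}v$, where $gv=e^{2\pi\sqrt{-1}c}v$. Conversely, any such map extends uniquely to a representable map of twisted curves. Hence $(o,g^{-1},\CC v)$ defines a bijection from the points of $\cE$ to those of $\PP(\cN)$.

Let $G_v$ be the stabilizer of $\CC v$ in the centralizer of $g$. An automorphism of the edge is a pair $(\sigma,g')\in\CC^\times\times G_v$ with $g'v=\sigma^{rc}v$, taken modulo the diagonal $\mu_r$. There are $c|G_v|$ of these. The corresponding point of the rigidification of $\PP(\cN)$ has $|G_v|/r$ automorphisms. So the map from $\cE$ to that rigidification has degree $1/(rc)$, once we know that $\cE$ is smooth. Multiplying by $r$ gives the factor $1/c$. The leading coefficient of $v_j$ at $x_0$ gives $-c\psi_0=c_1^\TT(\mathcal S)$. This proves (1).

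For a line bundle $M$ of degree $d$ on the universal edge we have $M|_{x_\infty}=M|_{x_0}+d\psi_0$ and $\age_{x_0}M+\age_{x_\infty}M\equiv d$. The edge is contracted in $B$, with inverse monodromies at its two ends. This proves (2).

The bundle $T\cP$ is an extension of $TB$ by $(\bigoplus_iV_i)/\cO^{\oplus\kappa}$. The bundles $TB$ and $\cO$ have no $H^1$ on $C$. Their $H^0$ has weight zero, as do the automorphisms of $(C,x_0,x_\infty)$. The bundle $W_i|_C$ is flat with finite cyclic monodromy, so $V_i|_C$ is a sum of line bundles of degree $c_i$. Filter $H^0(C,V_i)$ by the order $a$ of vanishing at $x_0$, and filter $H^1(C,V_i)$ by the exponent $a$ of polar parts at $x_0$. The graded pieces have Euler classes $e_{a\zeta}((V_i)_{-a})$, where $0\le a\le c_i$ for $H^0$ and $c_i<a<0$ for $H^1$.

The weights $u_i(\delta)$ are independent. So the pieces of weight zero are those with $a=0$, $i\in\delta$, and the one with $a=c$, $i=j$. None of them lies in $H^1$, which gives the smoothness and the virtual class. The remaining pieces give (3).
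\end{proof}

\subsection{Characterization theorem}
The next theorem extends the characterizations in \cite{Brown}, \cite{CCIT}, \cite{JTY}, \cite{FL}, \cite{Koto}. Given Lemma \ref{edge}, the proof is the same as theirs.

\begin{theorem}\label{char}
Let $f$ be a series on $\cP$ with constant term $z$. Then $f\in\cL_\cP$ if and only if the following hold for all $\delta\in\mathcal A$.
\begin{description}
\item[(C1)] The finite poles of $f_\delta$ lie at $z=0$ and at $z=-u_j(\delta)/c$, for $j\notin\delta$ and $c\in\QQ_{>0}$.
\item[(C2)] For compact $(\delta,j)$ and $c\in\QQ_{>0}$, the principal part of $f_\delta$ at $z=-u_j(\delta)/c$ is
\begin{equation}\label{rec}
q^\xi\on{pr}_*\left(\frac{\Rec(\zeta)\,\varphi(f_{\delta'})|_{z=\zeta}}{c\,(z-\zeta)}\right).
\end{equation}
\item[(C3)] The expansion of $f_\delta$ at $z=0$ lies on $\cL(\cP_\delta;V_j,\,j\notin\delta)$, where $V_j$ has parameter $u_j(\delta)$.
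\end{description}
\end{theorem}

The substitution in \eqref{rec} is defined by \textbf{(C1)}, because the weight of $\zeta$ equals $+u_{j'}(\delta')/c_{j'}$.

\begin{proof}
Let $f$ be given by \eqref{cone}. We restrict to $I\cP_\delta$ and localize, as in \cite[Section 9]{Liu}. Gluing at a node is a fiber product over the rigidified inertia stack, compatibly with virtual classes \cite[Section 5]{AGV}. A node of order $r$ at the end of an edge contributes the smoothing factor $r/(-\psi-\psi')$. It also contributes the Euler class of the invariant part of the normal bundle of the fixed locus. This Euler class and the factor $r$ are the ones that occur in the restriction of $\tev_*$ for the branch not containing $x_0$.

Suppose first that $x_0$ lies on an edge. The sum over everything attached at $x_\infty$ is $f_{\delta'}$ evaluated at $z=-\psi_\infty=\zeta$. Here the terms $z$ and $\bt(z)$ of \eqref{cone} account for an unmarked and a marked end. By Lemma \ref{edge}, the edges with given $j$ and $c$ contribute \eqref{rec}. Let $\mathbf e_\delta(z)$ be the sum of all these contributions.

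Otherwise $x_0$ lies on a maximal connected subcurve mapped into $\cP_\delta$. Each branch attached to this subcurve contributes $\mathbf e_\delta(-\psi)$, and each marking on it contributes $\bt_\delta(-\psi)$. The total is the last term of the twisted version of \eqref{cone} for $\cP_\delta$, with input $\bt_\delta+\mathbf e_\delta$. Its coefficients are polynomials in $z^{-1}$. This proves \textbf{(C1)}--\textbf{(C3)}.

Conversely, assume the three conditions. Remove from each $f_\delta-z$ its principal parts at $0$ and at the poles in \textbf{(C2)}. What is left is an input $\bt$. Let $f'\in\cL_\cP$ be the point with this input, and suppose that $f$ and $f'$ agree below some order. At that order the principal parts in \textbf{(C2)} agree, because $q^\xi$ has positive order. So the parts regular at $z=0$ agree up to and including that order. By \textbf{(C3)} the principal parts at $0$ agree too. Hence $f=f'$ by induction.
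\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
Write $I=I_\cP(F)$. We show that $I$ always satisfies \textbf{(C1)} and \textbf{(C2)}, and that it satisfies \textbf{(C3)} exactly when $F$ lies on the twisted cone.

\subsection{Condition (C1): Exponents and poles}\label{sec:C1}
We first check that $I$ is a series. By \eqref{vanish}, every exponent of $I_\delta$ has $k_i\ge0$ for $i\in\delta$. The restriction of $\omega$ to $N_1(B)$ is an ample class, by Kleiman's criterion. So there is $b\ge0$ such that each $W_i^\vee$ becomes nef after twisting by $b\omega$. On an irreducible complete curve in $\cP$, the maps $v_i:W_i^\vee\to U_i$ are non-zero for all $i$ in some $\delta\in\mathcal A$. Thus the exponents of $I$ and the classes of irreducible curves lie in the cones
\[
\{(m,\ell):\ m\in\sC,\ k_i\ge-b\,\omega(m)\text{ for }i\in\delta\},\qquad\delta\in\mathcal A .
\]
The character $\theta$ is a positive combination of the $D_i$, $i\in\delta$. So for large $b'$ the function $\theta(\ell)+b'\omega(m)$ is positive on all of these cones away from $0$. Their sum is therefore closed and strictly convex.

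Since $F$ is polynomial, the denominators of $I_\delta$ are $z$ and the classes $e_{az}((V_i)_{-a})$ with $a>0$. This gives \textbf{(C1)}.

\subsection{Condition (C2): Recursion relations}
Fix $(\delta,j)$ and $c$. Write the coefficient of $Q^mq^\ell$ in $I_\delta$ as $G(z)/e_{cz}(\cN)$. Then $G$ is regular at $z=-u_j(\delta)/c$, and so is $(G(z)-G(\zeta))/(z-\zeta)$. The formula for Segre classes reads
\[
\on{pr}_*\frac1{c(z-\zeta)}=\frac1{e_{cz}(\cN)}.
\]
Hence the principal part of our coefficient is $\on{pr}_*\big(G(\zeta)/(c(z-\zeta))\big)$. It suffices to prove
\begin{equation}\label{goal}
G(\zeta)=\Rec(\zeta)\,\varphi\big((I_{\delta'})_{(m,\ell-\xi)}\big)\big|_{z=\zeta}.
\end{equation}

Put $E_i(a)=e_{a\zeta}((V_i)_{-a})$ on $\PP(\cN)$. If $k_j<c$, the left side is divisible by $E_j(c)=0$, and the right side vanishes by \eqref{vanish}. Assume $k_j\ge c$. By Lemma \ref{edge}(2), applying $\varphi$ and setting $z=\zeta$ has the effect
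\[
\one_{\ell-\xi}\mapsto\one_\ell,\qquad U_i+(k_i-c_i)z\mapsto U_i+k_i\zeta,\qquad e_{az}((V_i)_{-a})\mapsto E_i(a+c_i).
\]
So the factors $\one_\ell F_m$ on the two sides of \eqref{goal} agree. The remaining factors agree because
\[
\frac{\prod_{a\le0}E_i(a)}{\prod_{a\le k_i}E_i(a)}=\frac{\prod_{a\le0}E_i(a)}{\prod_{a\le c_i}E_i(a)}\cdot\frac{\prod_{a\le c_i}E_i(a)}{\prod_{a\le k_i}E_i(a)},
\]
where $E_j(c)$ is omitted throughout. The only other factors that need not be invertible are the $E_i(0)$ with $i\in\delta$. After cancellation within each fraction they occur only in numerators, since $c_i\ge0$ for $i\in\delta$. This proves \textbf{(C2)}.

\subsection{Condition (C3): Restriction to fixed loci}
In this subsection $Y$ is any projective orbifold, with vector bundles $W_1,\dots,W_n$ and a line bundle $M$. We first describe the effect of tensoring one of the bundles with $M$. For $W_1=\cO$ this is the hypergeometric modification of \cite{CG}, \cite{CCIT09}, and we use their method.

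\begin{prop}\label{twist}
Let $F$ be a rational series with constant term $z$, compatible with $M$. Put
\[
T_MF=\sum_mQ^m\,F_m\big|_{\lambda_1\to\lambda_1+M+(M\cdot m)z}\ \hh(W_1\otimes M\otimes\CC_{\lambda_1},M\cdot m).
\]
Then $F\in\cL(Y;W_1,\dots,W_n)$ if and only if $T_MF\in\cL(Y;W_1\otimes M,W_2,\dots,W_n)$.
\end{prop}
\begin{proof}
By \eqref{cocycle}, $T_{M^{-1}}$ inverts $T_M$. So we may assume that $F$ is on the cone. Write $\lambda=\lambda_1$, $W=W_1$, $k=M\cdot m$ and $y=M+kz$.

Let $\rho$ be a Chern root of $W_a$, where $0\le a<1$. On the support of $F_m$, the corresponding root $\rho+M$ of $W\otimes M$ has age $a'=\langle a-k\rangle$. By \eqref{g1}, it contributes to $\hh(W\otimes M\otimes\CC_\lambda,k)$ the factor
\[
\lambda^{a-a'-k}\,\frac{\gamma_\lambda(1-a'+(\rho+M)/z)}{\gamma_\lambda(1-a+(\rho+y)/z)} .
\]
Multiply over all roots, insert the result in \eqref{un}, and apply \eqref{g2} to the denominators. We obtain
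\[
(T_MF)^\un_m=\exp\big(\Phi(y,\,c_1(W)+(W\cdot m)z)/z\big)\,F^\un_m\big|_{\lambda\to\lambda+y},
\]
where
\[
\Phi(y,y')=(\rk W)\,y-\big((\rk W)(\lambda+y+z/2)+y'\big)\log(1+y/\lambda).
\]
Note that $\Phi\in\lambda^{-1}\CC[y,y',z][[\lambda^{-1}]]$.

Let $\mathcal D$ and $\mathcal D'$ multiply the coefficient of $Q^m$ by $M+(M\cdot m)z$ and by $c_1(W)+(W\cdot m)z$ respectively. Then
\[
(T_MF)^\un=\exp\big(\Phi(\mathcal D,\mathcal D')/z\big)\exp\big(\mathcal D\cdot z\partial_\lambda/z\big)F^\un .
\]
Over the ring $R$ of Section \ref{sec:QRR}, the operators $\mathcal D$, $\mathcal D'$ and $z\partial_\lambda$ all have the form $z\partial+p$. Both exponents raise the $\lambda^{-1}$-adic order, so we may put $\varepsilon=1$ in Lemma \ref{flow}. The claim now follows from Theorem \ref{QRR}.
\end{proof}

Next let $W_1\neq0$ and let $w$ be a positive integer. Let $Z=[((W_1\otimes M)\setminus0)/\CC^\times]$, where $\CC^\times$ acts with weight $w$. Put $U=M\otimes\cO(w)$.

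\begin{prop}\label{rankone}
Let $F$ be a series with constant term $z$, compatible with $M$, with coefficients in $\HCR(Y)[\lambda_1,\lambda_2^{\pm1},\dots,\lambda_n^{\pm1},z^{\pm1}]$. Put
\[
F^Z=\sum_m\sum_{k\in\QQ}Q^mq^k\,\one_k\,F_m\big|_{\lambda_1=U+(wk+M\cdot m)z}\ \hh(W_1\otimes U,\,wk+M\cdot m).
\]
Then $F\in\cL(Y;W_1,\dots,W_n)$ if and only if $F^Z\in\cL(Z;W_2,\dots,W_n)$.
\end{prop}
\begin{proof}
\emph{Step 1: reduction.} A large and divisible multiple of $\omega$ is the degree function of an ample line bundle $A$ from the coarse space of $Y$, and is integral on all exponents. Put $M'=M\otimes A^{-w}$. For a large enough multiple, $M'\cdot m\le0$ on $\sC$ and $(W_1\otimes M')^\vee$ is nef. The series $F$ is compatible with $M'$, and $T_{M'}F$ has coefficients in the same ring as $F$.

The stack $Z$ is also the quotient of $(W_1\otimes M')\setminus0$, with $\cO(1)$ replaced by $\cO(1)\otimes A$. By \eqref{cocycle}, $(T_{M'}F)^Z=F^Z$ after the matching change of exponent $k\mapsto k+A\cdot m$. By Proposition \ref{twist}, we may therefore assume that $M$ is trivial, $M\cdot m=0$, and $W_1^\vee$ is nef. In Steps 2--4 we assume that $F$ lies on the cone, with input $\bt$.

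\emph{Step 2: the projective completion.} Let $\overline Z=[((\cO\oplus W_1)\setminus0)/\CC^\times]$, with weights $(1,w)$. The total space of $\bigoplus_{j\ge2}W_j$ over $\overline Z$ is a toric stack bundle over $Y$, with characters $1,w,0,\dots,0$. Give $\cO$ the equivariant parameter $0$ and $W_i$ the parameter $\lambda_i$. The fixed loci are $Y$ and $Z$. The equivariant class $\mu=c_1(\cO(1))$ vanishes on $Y$. On $Z$ it is the class of the normal line bundle in $\overline Z$. It has weight $\nu=-\lambda_1/w$ there, and
\begin{equation}\label{mu}
\lambda_1=U-w\mu\quad\text{on }Z.
\end{equation}

Let $f$ be the point on the cone of this toric stack bundle with input $\one_0\bt$. Since $\cO(1)$ is nef, the exponents $(m,k)$ of $f$ have $k\ge0$. As in Lemma \ref{basic}(1), $f_{(m,k)}$ is supported on $\one_k$. Edges have $k>0$, so the part of $f_Y$ with $k=0$ is $F$.

We claim that
\[
\Psi_{m,k}(\mu,z):=(f_Z)_{(m,k)}\prod_{0<c\le k,\ c\equiv k}(\mu+cz)
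\]
lies in $\HCR(Z)[\mu,\lambda_2^{\pm1},\dots,\lambda_n^{\pm1},z^{\pm1}]$. Apply \textbf{(C2)} at $Z$. The bundle $\cN$ has rank one on $\one_c$ and rank zero elsewhere, and $\zeta=-\mu/c$. The principal part of $f_Z$ at $z=-\nu/c$ is therefore
\begin{equation}\label{prin}
\frac{q^c\,\one_c}{\mu+cz}\left[\frac{\hh(W_1\otimes U,wc)\,f_Y}{\prod_{0<a<c,\ a\equiv c}(\mu+az)}\right]_{z=-\mu/c}.
\end{equation}
This contributes to the exponent $(m,k)$ only if $c\le k$ and $c\equiv k$. Hence $\Psi_{m,k}$ is a Laurent polynomial in $z$.

On the other hand, $f$ is given by push-forwards from the proper moduli spaces of maps to $\overline Z$, twisted by $e_{\lambda_j}(H^\bullet(C,W_j))^{-1}$ for $j\ge2$. Expand these classes in $\lambda_j^{-1}$. Only finitely many terms contribute, since the Chern classes of $H^\bullet(C,W_j)$ are nilpotent on the fixed loci. So the expansion of $f_{(m,k)}$ at $z=\infty$ has coefficients in
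\begin{equation}\label{nonloc}
H^*_{\CC^\times}(I\overline Z)[\lambda_2^{\pm1},\dots,\lambda_n^{\pm1}],
\end{equation}
where $\CC^\times$ scales $W_1$ and $\lambda_1$ is not inverted. This proves the claim.

\emph{Step 3: removing the normal bundle.} By \textbf{(C3)}, $f_Z$ lies on $\cL(Z;\cO(1),W_2,\dots,W_n)$, where $\cO(1)$ has parameter $\nu$. By Step 2 it is rational and compatible with $\cO(-1)$. Proposition \ref{twist} shows that
\[
T_{\cO(-1)}f_Z=\sum_{m,k}Q^mq^k\,\Psi_{m,k}(\nu-kz,z)
\]
lies on $\cL(Z;\cO,W_2,\dots,W_n)$. Twisting by $\cO$ has no effect in genus $0$, so the equations of this cone do not involve $\nu$. The series is polynomial in $\nu$, and we may put $\nu=0$:
\begin{equation}\label{atzero}
\sum_{m,k}Q^mq^k\,\Psi_{m,k}(-kz,z)\in\cL(Z;W_2,\dots,W_n).
\end{equation}

\emph{Step 4: evaluation.} Let $k>0$ and $\zeta=-\mu/k$. Take $c=k$ in \eqref{prin}. Only the part $F$ of $f_Y$ contributes to the exponent $(m,k)$. With \eqref{mu} this gives
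\[
\Psi_{m,k}(-k\zeta,\zeta)=\Big[\one_k\,F_m\big|_{\lambda_1=U+wkz}\ \hh(W_1\otimes U,wk)\Big]_{z=\zeta}.
\]
The class $\zeta$ is a free variable plus a nilpotent. So the identity holds with $z$ in place of $\zeta$.

Let $k=0$. The part $\one_0$ of $I\overline Z$ is the weighted projectivization of $\cO\oplus(W_1)_0$ over $IY$. By \eqref{nonloc}, each coefficient of $f_{(m,0)}$ is thus a polynomial $P(\lambda_1,\mu)$ over $\HCR(Y)[\lambda_2^{\pm1},\dots,\lambda_n^{\pm1}]$. Its restriction to $Y$ is $P(\lambda_1,0)$, and its restriction to $Z$ is $\one_0P(U-w\mu,\mu)$. Hence $\Psi_{m,0}(0,z)=\one_0F_m|_{\lambda_1=U}$.

The terms of $F^Z$ with $k<0$ vanish by \eqref{vanish}. So the series in \eqref{atzero} is $F^Z$.

\emph{Step 5: the converse.} Suppose that $F^Z$ lies on the cone. Let $F'$ be the point of $\cL(Y;W_1,\dots,W_n)$ whose non-negative part in $z$ is that of $F$. By Lemma \ref{basic}(2) and Steps 2--4, $(F')^Z$ is defined and lies on the cone. Suppose $F\ne F'$, and let $G=F_m-F'_m\ne0$ with $m$ of least order. Then $G$ has only negative powers of $z$.

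The transform $G^Z$ is tangent to the cone at the point obtained from $F^Z$ by keeping only the terms with $m=0$. So is $H^Z$ for every $H\in\HCR(Y)[\lambda_1]$, as we see by applying Steps 2--4 to the input $xH$ with $x$ a new variable. By unitarity of $S$, the twisted pairing $(H^Z(-z),G^Z(z))$ has no negative powers of $z$.

The part $\one_{k'}$ of $IZ$ is the weighted projectivization of $(W_1)_{wk'}$. Integration along its fibers is $\frac1w\on{Res}_{U=0}$ of the integrand divided by $e_U((W_1)_{wk'})$. Substitute $\lambda_1=U+wk'z$ and sum over $0\le k'\le k$. For an integer $k\ge0$ we find that the coefficient of $q^k$ in the pairing is the sum of all finite residues in $\lambda_1$ of
\[
\frac1w\int_{IY}\frac{\on{inv}^*H(\lambda_1-wkz)\ G(\lambda_1,z)}{\prod_{0\le a\le wk}e_{\lambda_1-az}((W_1)_a)\ \prod_{j\ge2}e_{\lambda_j}((W_j)_0)} .
\]
This sum is the coefficient of $\lambda_1^{-1}$ in the expansion at $\lambda_1=\infty$.

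Let $z^{-b}G_0(\lambda_1)$ be the lowest term of $G$. The coefficient of $z^{-b}$ in the pairing is obtained by replacing $G$ with $G_0$ and setting $z=0$. The first product then becomes a monic polynomial in $\lambda_1$ of degree at least $k$. If $k>\deg G_0$, the quotient of $G_0$ by the denominator is a non-zero series in strictly negative powers of $\lambda_1$. By Poincar\'e duality on $IY$, some $H$ makes the coefficient of $z^{-b}$ non-zero. This is a contradiction, so $F=F'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\delta$ and renumber so that $\delta=\{1,\dots,\kappa\}$. Choose a basis $\chi_1,\dots,\chi_\kappa$ of $\LL^\vee$ in which the $D_i$, $i\in\delta$, are triangular:
\[
D_i\in w_i\chi_i+\ZZ\chi_1+\dots+\ZZ\chi_{i-1},\qquad w_i>0 .
\]
Then $\cP_\delta=Y_\kappa\to\dots\to Y_0=B$ is a tower. The step $Y_i\to Y_{i-1}$ is the stack $Z$ of Proposition \ref{rankone} for the bundle $W_i$, the weight $w_i$ and the line bundle $M=L_i\otimes\cO(D_i-w_i\chi_i)$.

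Apply the operation $F\mapsto F^Z$ at each step. The series obtained on $Y_i$ is polynomial in the remaining parameters. It is compatible with all $L_j$, and with $\cO(\chi_1),\dots,\cO(\chi_i)$ because of the factors $\one_k$. On $\cP_\delta$ we reach
\[
\sum_{m,\ell}Q^mq^\ell\,\one_\ell\,F_m\big|_{\lambda_i=U_i+k_iz\ (i\in\delta)}\prod_{i\in\delta}\hh(V_i,k_i).
\]
For each $j\notin\delta$, now tensor $W_j$ with the line bundle underlying $U_j$ as in Proposition \ref{twist}. Then rename $\lambda_j$ as $u_j(\delta)$, which is allowed because these weights are independent. The result is $I_\delta$.

By Propositions \ref{twist} and \ref{rankone}, $I_\delta$ satisfies \textbf{(C3)} if and only if $F\in\cL(B;W_1,\dots,W_n)$. Theorem \ref{char} completes the proof.
\end{proof}

\section{The entire cone}\label{sec:whole}

\subsection{Root gerbes}
The genus $0$ theory of root gerbes over varieties was determined in \cite{AJT}. The form that we need follows from Proposition \ref{rankone}.

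\begin{lemma}\label{gerbe}
Let $Z\to Y$ be the gerbe of $e$-th roots $\cO(1)$ of a line bundle $N$ on a projective orbifold. Let $G$ be a series with constant term $z$ and coefficients in $\HCR(Y)[z^{\pm1}]$, compatible with $N$. Then $G\in\cL_Y$ if and only if $G^\sharp=\sum_mQ^m\one_{N\cdot m/e}G_m$ lies on $\cL_Z$.
\end{lemma}
\begin{proof}
Let $G\in\cL_Y$. Apply Proposition \ref{rankone} with $W_1=\cO$, $M=N^{-1}$ and $w=e$. The exponents of $G^Z$ satisfy $ek-N\cdot m\ge0$, and curve classes satisfy $ek-N\cdot m=0$. Keeping only the terms with equality therefore preserves the cone, and it gives $G^\sharp$.

Conversely, let $G^\sharp\in\cL_Z$. The point $G'\in\cL_Y$ with the same input as $G$ is compatible with $N$, by Lemma \ref{basic}(1). The points $G^\sharp$ and $(G')^\sharp$ have the same input, so they are equal. For each $k$, the part $\one_k$ of $IZ$ is a $\mu_e$-gerbe over the part of $IY$ where $\age(N)\equiv-ek$. Hence $G=G'$.
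\end{proof}

\subsection{Construction of models}
We use a relative form of Cox's construction \cite{Cox}. For twisted forms of toric varieties over a field, compare \cite{Duncan}.

\begin{prop}\label{model}
A toric fibration with trivial monodromy on $\Pic X$ has a model.
\end{prop}
\begin{proof}
By \cite{BCS}, $X=[\mathcal U/G]$ with $G=\on{Hom}(\Pic X,\CC^\times)$. Here $\mathcal U\subset\CC^l$ is the semistable locus of an ample class $\theta$, and its complement has codimension at least $2$. Let $K$ be the identity component of $G$.

Let $\cG\to B$ be the stack of $G$-torsors on the fibers of $\cP$ whose line bundle associated with $\chi$ has class $\chi$, for every $\chi\in\Pic X$. Such torsors exist \'etale locally, are locally isomorphic, and have automorphism group $G$. So $\cG$ is a $G$-gerbe. Let $\mathcal V$ be the relative spectrum over $\cG$ of the algebra of functions on the universal torsor. \'Etale locally on $B$, the maps from the universal torsor to $\mathcal V$ and on to $\cG$ are
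\[
[\mathcal U/G]\subset[\CC^l/G]\to BG .
\]
Hence the universal torsor is isomorphic to $\cP$, and it is open in $\mathcal V$. The functions of non-zero degree cut out a section of $\mathcal V\to\cG$. Let $V=\bigoplus_iV_i$ be its normal bundle, decomposed by the weights $D_i$ of $K$.

The deformation of $\mathcal V$ to the normal cone $V$ is \'etale locally the product family. Its $\theta$-semistable locus is therefore a smooth proper family over $\mathbb A^1$, with general fiber $\cP$ and special fiber $\cP_0\subset V$. The weights of the line bundles $\det V_i$ span $\LL^\vee_\QQ$. So for some $e$ there are line bundles $N_a$ on $\cG$ with $K$-weights $e\chi_a$. A monomial in them whose weight is a positive multiple of $\theta$ is ample relative to $B\times\mathbb A^1$, so the family is projective. After passing to powers, the $N_a$ have age zero on $\cP_0$.

Let $B'\to\cG$ be the stack of trivializations of all the $N_a$. It is a gerbe over $B$, banded by the finite kernel of the surjection $G\to(\CC^\times)^\kappa$ given by their weights. Let $W_i$ be the pull-back of $V_i$ to $B'$. Twisting an object of $\cG$ by a $K$-torsor defines a map $B'\times BK\to\cG$. It pulls $V_i$ back to $W_i\otimes\cO(D_i)$, and $N_a$ to $\cO(\chi_a)^{\otimes e}$. It identifies $B'\times BK$ with the gerbe of $e$-th roots of the $N_a$, since both are gerbes over $B$ and the map of bands is bijective. Its base change to $\cP_0$ is the toric stack bundle $\cP'\to B'$ defined by the $W_i$.

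Finally, since $X$ is proper, there is $\eta\in\LL$ with $D_i(\eta)>0$ for all $i$. Take a sufficiently ample $A$ on the coarse space of $B$. Replace $\cO(\chi)$ by $\cO(\chi)\otimes A^{\chi(\eta)}$, $W_i$ by $W_i\otimes A^{-D_i(\eta)}$, and $N_a$ by $N_a\otimes A^{e\chi_a(\eta)}$. This changes neither $\cP'$ nor the ages, and it makes every $W_i^\vee$ nef.
\end{proof}

\subsection{Proof of Theorem \ref{whole}}
(1) A model exists by Proposition \ref{model}. By Theorem \ref{main} and Remark \ref{limit}, the non-equivariant limit of $I_{\cP'}(F)$ lies on $\cL_{\cP'}$. It is compatible with every $\cO(\chi_a)$. Applying Lemma \ref{gerbe} $\kappa$ times, and then deformation invariance, we get $\bar I(F)\in\cL_\cP$.

Consider the map
\[
\mathsf k:\HCR(B')[\lambda,z]\to\one_0\HCR(\cP')[z]=\HCR(\cP)[z],\qquad\lambda_i\mapsto U_i .
\]
The part $\one_0$ of $I\cP'$ is the fiberwise GIT quotient of $\bigoplus_i(W_i)_0$ over $IB'$. The rational cohomology of its fibers is generated by the classes $\cO(\chi)$. By the Leray-Hirsch theorem, $\mathsf k$ is surjective.

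Let $f$ be a $\Lambda_\cP[[x]]$-valued point of $\cL_\cP$. By Section \ref{sec:C1} with $b=0$, the cone \eqref{bigcone} contains the effective classes of $\cP'$, and hence the exponents of $f$. It also contains every $\ell$ that contributes to Definition \ref{defI}. For a polynomial input $\bt$, let $F(\bt)$ be the corresponding point of the twisted cone. It is polynomial by Lemma \ref{basic}(2). If we add a term $Q^m\alpha$ to $\bt$, the input of $\bar I(F(\bt))$ changes by $Q^m\mathsf k(\alpha)$ plus terms of higher order. So we can choose $\bt$, order by order, such that $\bar I(F(\bt))$ has the same input as $f$. Then $\bar I(F(\bt))=f$.

(2) The monodromy group $\Gamma$ permutes the degrees of the generators of the Cox ring, and these span $\Pic X\otimes\QQ$. So $\Gamma$ is finite. Let $I^\circ\cP$ be the union of the sectors in the statement. Then $I\widetilde\cP\to I^\circ\cP$ is a $\Gamma$-torsor.

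Consider a genus $0$ map to $\cP$ whose markings $x_1,\dots,x_l$ lie in $I^\circ\cP$, and pull back the torsor $\varpi$. Its monodromy is trivial at these markings. By induction from the leaves of the dual tree, it is trivial at all nodes and at $x_0$. So the torsor is trivial, and the lifts of the map to $\widetilde\cP$ correspond to the lifts of its value at $x_0$. Thus the union of the moduli spaces for $\widetilde\cP$ over the lifts of a curve class is an \'etale base change along $\ev_0$, compatible with virtual classes.

It follows that, for an input $\bt$ supported on $I^\circ\cP$, the series \eqref{cone} is supported on $I^\circ\cP$. Its pull-back is the series \eqref{cone} for $\widetilde\cP$ and $\varpi^*\bt$, with $Q^\beta$ replaced by $Q^{\varpi_*\beta}$. Since $\varpi^*$ is injective on $H^*(I^\circ\cP)$, the series $f$ lies on $\cL_\cP$ exactly when $\varpi^*f$ lies on this specialized cone. Every input for the specialized cone lifts to $\Lambda_{\widetilde\cP}[[x]]$, because $|\Gamma|^{-1}\varpi^*$ is a section of $\varpi_*$ that preserves effective cones. Now apply (1) to $\widetilde\cP$. \qed

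\begin{proof}[Proof of Corollary \ref{determine}]
Each $\cP_\delta$ is a toric stack bundle with proper fiber. It is already open in a vector bundle over $\cG=B\times BK$. So the proof of Proposition \ref{model}, with $N_a=\cO(e\chi_a)$ and no deformation, gives a model over $B'=B\times B\mu_e^\kappa$.

The cone $\cL_{B'}$ is determined by $\cL_B$: apply Lemma \ref{gerbe} with $N$ trivial, giving each variable of the input the degree prescribed by its sector. Theorem \ref{QRR} then gives the twisted cone of $B'$, and Theorem \ref{whole}(1) gives $\cL_{\cP_\delta}$. A second use of Theorem \ref{QRR} gives the cone in \textbf{(C3)}, and Theorem \ref{char} gives $\cL_\cP$. Each step uses only the stated data.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGV} D. Abramovich, T. Graber, A. Vistoli, \emph{Gromov-Witten theory of Deligne-Mumford stacks}, Amer. J. Math. 130 (2008), 1337--1398.

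\bibitem{AJT} E. Andreini, Y. Jiang, H.-H. Tseng, \emph{Gromov-Witten theory of root gerbes I: structure of genus $0$ moduli spaces}, J. Differential Geom. 99 (2015), 1--45.

\bibitem{BCS} L. Borisov, L. Chen, G. Smith, \emph{The orbifold Chow ring of toric Deligne-Mumford stacks}, J. Amer. Math. Soc. 18 (2005), 193--215.

\bibitem{Brown} J. Brown, \emph{Gromov-Witten invariants of toric fibrations}, Int. Math. Res. Not. IMRN 2014, no. 19, 5437--5482.

\bibitem{CCK} D. Cheong, I. Ciocan-Fontanine, B. Kim, \emph{Orbifold quasimap theory}, Math. Ann. 363 (2015), 777--816.

\bibitem{CFK} I. Ciocan-Fontanine, Y. Koto, \emph{A mirror theorem for partial flag bundles}, arXiv:2602.09602.

\bibitem{CCIT09} T. Coates, A. Corti, H. Iritani, H.-H. Tseng, \emph{Computing genus-zero twisted Gromov-Witten invariants}, Duke Math. J. 147 (2009), 377--438.

\bibitem{CCIT} T. Coates, A. Corti, H. Iritani, H.-H. Tseng, \emph{A mirror theorem for toric stacks}, Compos. Math. 151 (2015), 1878--1912.

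\bibitem{CG} T. Coates, A. Givental, \emph{Quantum Riemann-Roch, Lefschetz and Serre}, Ann. of Math. (2) 165 (2007), 15--53.

\bibitem{Cox} D. Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. 4 (1995), 17--50.

\bibitem{Duncan} A. Duncan, \emph{Twisted forms of toric varieties}, Transform. Groups 21 (2016), 763--802.

\bibitem{Fan} H. Fan, \emph{Chern classes and Gromov-Witten theory of projective bundles}, arXiv:1705.07421.

\bibitem{FL} H. Fan, Y.-P. Lee, \emph{On Gromov-Witten theory of projective bundles}, arXiv:1607.00740.

\bibitem{Givental} A. Givental, \emph{Symplectic geometry of Frobenius structures}, in: Frobenius manifolds, 91--112, Aspects Math. E36, Vieweg, 2004.

\bibitem{Gonzalez} E. Gonz\'alez, \emph{Quantum Kirwan and shift operators}, arXiv:2612.20245.

\bibitem{GP} T. Graber, R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999), 487--518.

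\bibitem{Iritani} H. Iritani, \emph{Quantum cohomology of blowups}, arXiv:2307.13555.

\bibitem{IK} H. Iritani, Y. Koto, \emph{Quantum cohomology of projective bundles}, arXiv:2307.03696.

\bibitem{Jiang} Y. Jiang, \emph{The orbifold cohomology ring of simplicial toric stack bundles}, Illinois J. Math. 52 (2008), 493--514.

\bibitem{JTY} Y. Jiang, H.-H. Tseng, F. You, \emph{The quantum orbifold cohomology of toric stack bundles}, arXiv:1503.00155.

\bibitem{Koto} Y. Koto, \emph{A mirror theorem for non-split toric bundles}, arXiv:2310.09888.

\bibitem{Liu} C.-C. M. Liu, \emph{Localization in Gromov-Witten theory and orbifold Gromov-Witten theory}, in: Handbook of Moduli, Vol. II, 353--425, International Press, 2013.

\bibitem{Tonita} V. Tonita, \emph{Twisted orbifold Gromov-Witten invariants}, Nagoya Math. J. 213 (2014), 141--187.

\bibitem{Tseng} H.-H. Tseng, \emph{Orbifold quantum Riemann-Roch, Lefschetz and Serre}, Geom. Topol. 14 (2010), 1--81.

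\bibitem{Wang} J. Wang, \emph{Quantum Lefschetz theorem revisited}, preprint, 2023.

\bibitem{Woodward} C. Woodward, \emph{Quantum Kirwan morphism and Gromov-Witten invariants of quotients I--III}, Transform. Groups 20 (2015).

\end{thebibliography}
\end{document}
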